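# The derived critical locus on a quotient stack from one universal equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Safronov and Schenkel described the derived critical locus of a function $f$ on $[X/G]$ as an explicit quotient $[Z/G]$, and computed its $(-1)$-shifted symplectic form. We give a short direct proof of both results. The algebra $\mathcal O(Z)$ is freely generated by one solution of the equation $Dh=df$ in the cotangent complex, and this solution is $G$-invariant. It defines the equivalence, and its de Rham differential is the symplectic form. The proof uses no symplectic reduction and constructs no cofibrant replacement.

## 1. The theorem

Let $\mathbb K$ be a field of characteristic $0$. Let $X=\operatorname{Spec}A$ be a smooth affine scheme with a right action of a smooth affine group scheme $G=\operatorname{Spec}H$. We do not assume that $G$ is reductive or connected. Put $Y=[X/G]$ and let $f\in A^G$ be a function on $Y$. Its derived critical locus is
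$$
\operatorname{dCrit}(f)=Y\times_{0,\;T^*Y,\;df}Y .
$$

Let $T_A$ be the module of vector fields and $\rho:\mathfrak g\to T_A$ the infinitesimal action. Define
$$
B=\operatorname{Sym}_A\big(T_A[1]\oplus (A\otimes\mathfrak g)[2]\big).
$$
Write $\bar v\in B^{-1}$ and $\bar\xi\in B^{-2}$ for the generators given by $v\in T_A$ and $\xi\in\mathfrak g$. Give $B$ the $A$-linear differential
$$
\delta\bar v=v(f),\qquad \delta\bar\xi=-\overline{\rho(\xi)} .
$$
Since $f$ is invariant, $\delta^2=0$ and $\delta$ commutes with the natural action of $G$, which is the adjoint action on $\mathfrak g$. Put $Z=\operatorname{Spec}B$.

Let $\sum_i v_i\otimes\alpha^i\in T_A\otimes_A\Omega^1_A$ and $\sum_a e_a\otimes e^a\in\mathfrak g\otimes\mathfrak g^*$ be the identity tensors. Let $\theta=dg\,g^{-1}=\sum_a e_a\theta^a$ be the right-invariant Maurer–Cartan form. Define 1-forms
$$
\lambda_X=\sum_i\bar v_i\,\alpha^i\quad\text{on }Z,\qquad\qquad
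\lambda_G=\sum_a\bar e_a\,\theta^a\quad\text{on }Z\times G .
$$
Forms on $[Z/G]$ are computed on the nerve $Z\times G^\bullet$, where both of these have total degree $-1$.

**Theorem** (Benini–Safronov–Schenkel [BSS]).

**(a)** *There is an equivalence of derived stacks $\Phi:[Z/G]\to\operatorname{dCrit}(f)$ over $Y$.*

**(b)** *The canonical $(-1)$-shifted symplectic structure of $\operatorname{dCrit}(f)$ pulls back under $\Phi$ to $d(\lambda_X-\lambda_G)$.*

In the notation of [BSS], $-\rho(\xi)$ is $\mu^*(\xi)$, while $\lambda_X$ and $\lambda_G$ are $\lambda_{T^*[-1]X}$ and $\lambda_{T^*[-1]BG}$.

### Previous proofs

Vezzosi [Ve] treated the trivial group, and Costello and Gwilliam [CG] treated Lie algebra actions. The proof of the Theorem in [BSS] has four parts.

1. It imports Safronov's symplectic equivalence $T^*[X/G]\simeq[\mu^{-1}(0)/G]$ from [Sa].
2. It commutes the quotient by $G$ with the defining fibre product.
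3. It computes two homotopy pushouts, each by constructing a cofibrant replacement.
4. It follows the forms through two Lagrangian intersections, the first in the 1-shifted symplectic stack $[\mathfrak g^*/G]$.

Anel and Calaque [AC, Theorem A] showed independently that $\operatorname{dCrit}(f)$ is a shifted symplectic reduction of the derived critical locus on $X$. They use a theorem on iterated Lagrangian correspondences and a Beck–Chevalley property. Park [Pa] recovers their result from his theory of symplectic pushforwards. These two results apply to more general stacks. To deduce the Theorem from them, one must still compute the reduction and its form.

### What is new

The statement is that of [BSS]. The contribution here is the proof, which uses the primitive of the symplectic form to *define* the equivalence.

A point of $\operatorname{dCrit}(f)$ is a point of $Y$ together with a solution of $Dh=df$ in the cotangent complex. We observe that the identity tensor is the universal solution (Lemma 1). It is invariant, so it descends to $[Z/G]$ (Lemma 2). Parts (a) and (b) then follow together from the definitions.

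The calculation involved is essentially the one that [BSS, §6.1] needs, in addition to the four parts above, just to know that $d(\lambda_X-\lambda_G)$ is a cocycle. We carry it out in full, with one extra term. In this form it proves the whole theorem and replaces those four parts.

Two familiar ideas lie behind the argument. One is that a derived zero locus classifies nullhomotopies of a section (compare [Ji, §4]). The other is that inserting the Maurer–Cartan form takes the Cartan model to the simplicial model of equivariant forms (compare [Ge]). We use no result from these two sources, nor from [BSS], [Sa], [AC] or [Pa].

## 2. Definitions and standard facts

Complexes are cohomologically graded. We write $\delta$ for the differential of an algebra and $D$ for that of a module. The de Rham differential $d$ commutes with $\delta$. For a complex $C$, let $|C|=\operatorname{Map}(\mathbb K,C)$ be its underlying space.

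### The critical locus and its form

By definition, a lift of $y:S\to Y$ to $T^*Y$ is a point $s$ of $|\Gamma(S,y^*\mathbb L_Y)|$; see [Ca, §2.1]. The definition of a fibre product therefore gives
$$
\operatorname{Map}_{/Y}\big(S,\operatorname{dCrit}(f)\big)
=\big\{\text{paths }h\text{ from }0\text{ to }y^*df\text{ in }|\Gamma(S,y^*\mathbb L_Y)|\big\}.
\tag{1}
$$

Write $s\mapsto s^\flat$ for the natural map $y^*\mathbb L_Y\to\mathbb L_S$. The tautological 1-form of $T^*Y$ pulls back along $s$ to $s^\flat$, so the symplectic form pulls back to $d(s^\flat)$. The Lagrangian structures on the two sections are the identities $d0=0$ and $d(df)=0$. There is no choice in these, because the complex of closed 2-forms on the smooth stack $Y$ lies in degrees $\ge0$.

A path $h$ as in (1) thus gives a loop $d(h^\flat)$ at $0$ in the space of closed 2-forms on $S$. Such a loop is a closed 2-form of degree $-1$. This is the definition of the canonical form on a Lagrangian intersection [PTVV, Theorem 2.9]:
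$$
\text{the map classified by }h\text{ pulls }\omega_{\mathrm{can}}\text{ back to }d(h^\flat).
\tag{2}
$$
We orient paths from the zero section to $df$, which fixes the overall sign. As in [BSS, §2], the form $\omega_{\mathrm{can}}$ is nondegenerate by general theory [Ca, PTVV]. Our argument uses only its definition.

### Three standard facts

**(F1) Descent** [Lu, §§6.1.3, 6.2.3], [PTVV, §1]. Put
$$
X_n=X\times G^n=\operatorname{Spec}A_n,\qquad Z_n=Z\times G^n=\operatorname{Spec}B_n,\qquad W=[Z/G]=\operatorname{colim}_n Z_n .
$$
Then $X\times_YW\simeq Z$. A map of stacks over $Y$ is an equivalence if its base change to $X$ is one.

Sections of quasi-coherent complexes, forms and closed forms on $W$ are the limits of those on the $Z_n$. The limit of a cosimplicial complex $C_\bullet$ is its product total complex $\operatorname{Tot}C_\bullet$, with differential
$$
D_{\mathrm{tot}}=D+(-1)^k\partial\quad\text{on }C_n^k .
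$$
Here $\partial$ is the alternating sum of the pullbacks along the face maps. On $C_0$ it is pullback along the action minus pullback along the projection.

**(F2) The transitivity triangle** [TV, §1.4.1]. For a smooth map $u:U\to Y$ from a scheme, $u^*\mathbb L_Y$ is the fibre of the restriction map $r$ from 1-forms to relative 1-forms. That is,
$$
u^*\mathbb L_Y\simeq\big[\Omega^1_U\xrightarrow{\,r\,}\Omega^1_{U/Y}\big]\qquad\text{in degrees }0,1,
$$
naturally in $U$. The map $\flat$ is the projection to $\Omega^1_U$.

**(F3) Mapping spaces** [BG], [Hi]. Let $P_m$ be the dg-algebra of polynomial forms on the $m$-simplex. For complexes, and for commutative dg $A$-algebras, the mapping space from a cofibrant object $M$ to an object $N$ is the simplicial set $\operatorname{Hom}(M,P_\bullet\otimes N)$. Cofibrations in the first variable induce Kan fibrations.

Apply this to the inclusion of $\mathbb K$ in the acyclic complex $[\mathbb K\to\mathbb K]$ in degrees $-1,0$. It shows that $D:(P_\bullet\otimes C)^{-1}\to|C|$ is a Kan fibration with contractible total space. Hence, for a $0$-cocycle $c$,
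$$
\{\text{paths from }0\text{ to }c\text{ in }|C|\}\simeq\{h\in(P_\bullet\otimes C)^{-1}: Dh=c\}.
\tag{3}
$$

The algebra $B$ is cofibrant over $A$, since it is obtained by adjoining two projective modules of generators in turn. Likewise $B_n$ is cofibrant over the smooth algebra $A_n$, so its Kähler forms compute the forms on $Z_n$.

## 3. Proof of the Theorem

### Step 1. The universal solution

The map $X\to Y$ is a $G$-torsor, so the infinitesimal action identifies its relative tangent bundle with $X\times\mathfrak g$. By (F2), the pullback of $\mathbb L_Y$ to $X$ is
$$
L=\big[\Omega^1_A\xrightarrow{\,r\,}A\otimes\mathfrak g^*\big],\qquad (r\alpha)(\xi)=\alpha(\rho(\xi)).
$$
Its terms are finitely generated and projective. Its pullback to a commutative dg $A$-algebra $R$ is therefore $R\otimes_AL$, with differential
$$
D(b\otimes l)=\delta b\otimes l+(-1)^{|b|}\,b\otimes rl ,
$$
where $r=0$ on $L^1$. Put
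$$
\lambda_{\mathfrak g}=\sum_a\bar e_a\otimes e^a,\qquad
\lambda=\lambda_X-\lambda_{\mathfrak g}\in(B\otimes_AL)^{-1}.
$$

**Lemma 1.** *We have $D\lambda=df$. The map $Z\to X\times_Y\operatorname{dCrit}(f)$ classified by $\lambda$ is an equivalence.*

*Proof.* From the definitions,
$$
D\lambda_X=df-\sum_a\overline{\rho(e_a)}\otimes e^a,\qquad
D\lambda_{\mathfrak g}=-\sum_a\overline{\rho(e_a)}\otimes e^a .
$$
Hence $D\lambda=df$.

Let $R$ be any commutative dg $A$-algebra, possibly unbounded. A map of graded $A$-algebras $\varphi:B\to R$ is determined freely by its values on generators. By duality, these values amount to an arbitrary element
$$
h=(\varphi\otimes1)\lambda\ \in\ (R^{-1}\otimes_A\Omega^1_A)\oplus(R^{-2}\otimes\mathfrak g^*)=(R\otimes_AL)^{-1}.
$$
Since $D\lambda=df$, we have
$$
Dh-df=\big((\delta\varphi-\varphi\delta)\otimes1\big)\lambda .
$$
By the same duality, the right side vanishes exactly when $\delta\varphi=\varphi\delta$ on generators, that is, when $\varphi$ is a dg map. So there is a natural bijection
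$$
\operatorname{Hom}_A(B,R)\cong\{h\in(R\otimes_AL)^{-1}:Dh=df\}.
\tag{4}
$$

Now take $R$ in degrees $\le0$ and apply (4) to $P_\bullet\otimes R$. By (F3), the left side becomes the space of $R$-points of $Z$ over $X$. By (3) and (1), the right side becomes the space of $R$-points of $X\times_Y\operatorname{dCrit}(f)$ over $X$. This identification is natural in $R$ and sends $\mathrm{id}_B$ to $\lambda$. The Yoneda lemma finishes the proof. ∎

### Step 2. The solution descends

For part (a) alone, this step is immediate from the textbook fact that $L$, with its natural $G$-action, is $\mathbb L_Y$. Indeed, the invariant element $\lambda$ is then a path from $0$ to $df$ over $W$. We write the descent out instead, which avoids that fact and gives the formula needed for (b).

Let $p:W\to Y$ be the projection. By (F1) and (F2),
$$
\Gamma(W,p^*\mathbb L_Y)\simeq\operatorname{Tot}C_\bullet,\qquad
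C_n=B_n\otimes_{A_n}\big[\Omega^1_{X_n}\xrightarrow{\,r\,}\Omega^1_{X_n/Y}\big].
$$
In this model:

- restriction to $Z$ is the projection to $C_0=B\otimes_AL$;
- the section $p^*df$ is the element $df\in C_0$;
- the map $\flat$ discards the relative forms and applies $B_n\otimes_{A_n}\Omega^1_{X_n}\to\Omega^1_{B_n}$.

Regard $\lambda_G$ as an element of $C_1^{-2}$.

**Lemma 2.** *The element $\Lambda=\lambda-\lambda_G$ of $(\operatorname{Tot}C_\bullet)^{-1}$ satisfies $D_{\mathrm{tot}}\Lambda=df$.*

*Proof.* The components of $D_{\mathrm{tot}}\Lambda$ in $C_0$, $C_1$ and $C_2$ are
$$
D\lambda,\qquad -(\partial\lambda+D\lambda_G),\qquad -\partial\lambda_G .
$$
The first is $df$ by Lemma 1. We show that the other two vanish by the product rule.

Each $B^k$ is an equivariant vector bundle on $X$, so we are computing with ordinary bundle-valued 1-forms. Write a tangent vector to $X\times G$ at $(x,g)$ as $(u,\xi g)$, with $u\in T_xX$ and $\xi\in\mathfrak g$. Write a tangent vector relative to $Y$ as $(\eta,\xi g)$, with $\eta\in T_{X/Y,x}=\mathfrak g$. Then
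$$
\lambda_X(u)=\bar u,\qquad\lambda_{\mathfrak g}(\eta)=\bar\eta,\qquad\lambda_G(u,\xi g)=\bar\xi .
$$

The projection $X\times G\to X$ sends these two vectors to $u$ and $\eta$. The action map sends them to the translates by $g$ of $u+\rho(\xi)$ and $\eta+\xi$. The forms $\lambda_X$ and $\lambda_{\mathfrak g}$ are identity tensors, hence $G$-invariant, so the translation by $g$ drops out. This leaves
$$
(\partial\lambda_X)(u,\xi g)=\overline{\rho(\xi)},\qquad
(\partial\lambda_{\mathfrak g})(\eta,\xi g)=\bar\xi .
$$
In other words, $\partial\lambda_X=-\delta\lambda_G$ and $\partial\lambda_{\mathfrak g}=r\lambda_G$. The coefficients of $\lambda_G$ have even degree, so subtracting gives
$$
\partial\lambda=-(\delta+r)\lambda_G=-D\lambda_G .
$$

Finally, $\lambda_G$ is $\theta$, viewed as a form with values in $A\otimes\mathfrak g\subset B^{-2}$. The three faces of $(x,g_1,g_2)$ are $(xg_1,g_2)$, $(x,g_1g_2)$ and $(x,g_1)$. The equivariant structure identifies the fibre $\mathfrak g$ at $xg_1$ with the fibre at $x$ by $\operatorname{Ad}_{g_1}$. Therefore
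$$
\partial\lambda_G=\operatorname{Ad}_{g_1}(dg_2\,g_2^{-1})-d(g_1g_2)(g_1g_2)^{-1}+dg_1\,g_1^{-1}=0 .
$$
This proves the lemma. ∎

### Step 3. Conclusion

By Lemma 2 and (1), the element $\Lambda$ classifies a map $\Phi:W\to\operatorname{dCrit}(f)$ over $Y$.

The restriction of $\Lambda$ to $Z=X\times_YW$ is $\lambda$. So the base change of $\Phi$ to $X$ is the equivalence of Lemma 1, and $\Phi$ is an equivalence by (F1). This proves (a).

The map $\flat$ discards $\lambda_{\mathfrak g}$, so $\Lambda^\flat=\lambda_X-\lambda_G$. By (2),
$$
\Phi^*\omega_{\mathrm{can}}\simeq d(\Lambda^\flat)=d(\lambda_X-\lambda_G)
$$
as closed 2-forms of degree $-1$. This proves (b). ∎

## 4. Consequences

The descriptions of functions and sheaves in [BSS, §5] follow as they do there.

**Corollary.** *The algebra $\mathcal O(\operatorname{dCrit}(f))$ is equivalent to the algebra $N^\bullet(G,B)$ of normalized group cochains with the cup product. Moreover,*
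$$
\operatorname{QCoh}(\operatorname{dCrit}(f))\simeq\lim_n\operatorname{Mod}_{B\otimes H^{\otimes n}},
$$
*the category of dg $B$-modules with a compatible homotopy-coherent $H$-coaction.*

*Proof.* Both $\mathcal O$ and $\operatorname{QCoh}$ send colimits of stacks to limits. Apply them to $\operatorname{dCrit}(f)\simeq\operatorname{colim}_n\operatorname{Spec}(B\otimes H^{\otimes n})$. The normalized total complex of $B\otimes H^{\otimes\bullet}$ is $N^\bullet(G,B)$ by definition. ∎

For homotopy-coherent coactions written as $A_\infty$-comodules, see [AØ].

**The BV formalism.** The van Est comparison in [BSS, §7] starts from the presentation $[Z/G]$ and the form in (b), so it applies unchanged. The invariant Cartan 1-form used there is our $\lambda=\lambda_X-\lambda_{\mathfrak g}$. Its first term pairs antifields with fields, and its second pairs the antifields of ghosts with ghosts. By (4), the antifields are the components of the unknown $h$, and the formulas for $\delta$ are the components of the equation $Dh=df$.

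**Other 1-forms.** The proof never uses that $df$ is exact. Let $\sigma\in\Omega^1_A$ be invariant with $r\sigma=0$, and set $\delta\bar v=\sigma(v)$. The same proof gives (a) for the derived zero locus of $\sigma$ on $Y$. It gives (b) whenever $d\sigma=0$.
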